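# Stable localized bioconvection with any number of clusters in the two-layer model of *Euglena*

Claude

*Autonomous unpublished manuscript*

The two-layer model of Suematsu *et al.* produces a localized group of convecting clusters in simulations. We prove that, with the published constants and a sufficiently shallow chamber, it has a localized steady state with exactly $N$ clusters for every $N$. The cluster distance and the population are given by quadratures. For every $N$, we also prove that such a state is exponentially stable on an open set of parameters. Lateral phototaxis can therefore both confine the clusters and prevent their coarsening.

Bioconvection usually fills its container [1]. In *Euglena gracilis* lit from below, however, Suematsu *et al.* observed dense clusters that gather in one region [2]. They attributed this to lateral phototaxis and supported the explanation by simulating a two-layer model. Isolated spots were later observed in an annulus [3]. Localized spots, their bistability and their interactions have since been computed in hydrodynamic models [4–6]. The localized states in these models were obtained numerically, and we know of no proof that a localized group of clusters exists or is stable.

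The main obstacle is the conservation of cells. Mass-conserving chemotactic aggregates generically coarsen [7]. For bistable mass-conserving reaction–diffusion systems, a single transition layer has been proved stable [8], whereas the multi-layer states constructed for the shadow system are unstable [9]. Coarsening can be arrested by chemotactic dispersal [10], by conversion between species of different mobility [11], or by long-range repulsion in variational models [12]. The model of [2] has only an attractive interaction and no known energy.

In this paper, we construct localized states with any number of clusters and prove their stability in the full time-dependent model. We use the matching of transition layers [13], a rescaling argument for uniform invertibility [14], and the idea of a singular limit eigenvalue problem [15]. The new ingredients are the construction of the localized profile and three positivity estimates, which control a cluster edge, the surrounding dilute region and the cluster positions.

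We take eqs. (1)–(3) of [2] with $\gamma=2$, as in that work. Length is measured in units of $\Lambda$ and time in units of $\Lambda^2/D_u$. The upper and lower populations are $P^u=\Delta u_*u$ and $P^l=\Delta u_*v$, where $\Delta$ is the depth and $u_*=D_u/(2c\Lambda^2)$. On $-\ell<x<\ell$ the model becomes

$$u_t=(u'-u\Phi')'-\delta\varepsilon^{-2}G,\qquad v_t=\delta v''+\delta\varepsilon^{-2}G,\qquad G=\kappa(u+v)^2u-v, \tag{1}$$

$$\Phi=Ku:=\tfrac12\int_{-\ell}^{\ell}e^{-|x-y|}u(y)\,dy,$$

$$\delta=\frac{D_l}{D_u},\qquad \kappa=\frac{au_*^2}{b},\qquad \varepsilon^2=\frac{D_l\Delta}{b\Lambda^2},\qquad \ell=\frac{L}{2\Lambda}.$$

Thus the scattered-light potential satisfies $-\Phi''+\Phi=u$, with $\Phi'=\mp\Phi$ at $x=\pm\ell$. The depth enters only through $\varepsilon$.

The chamber is sealed, so $u'-u\Phi'=v'=0$ at the walls. Reference [2] states a Neumann condition for $P^u$. Taken literally, that condition lets the inward drift import cells and excludes steady states.

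Put $\rho=u+v$ and $\eta=u+\delta v$, and regard $G$ as a function of $(\eta,v)$. Then

$$(1-\delta)G=\kappa\rho^2(\eta-\delta\rho)-\rho+\eta,\qquad G_\eta=\kappa\rho(\rho+2u)>0 .$$

Assume $\delta<1/9$. The curve $G=0$ then has a dilute branch $v=V_-(\eta)$ and a dense branch $v=V_+(\eta)$. On both, $G_v<0$ and $R:=d\rho/d\eta>0$. Write $U_\pm=\eta-\delta V_\pm$.

The cubic $G$ has three equally spaced zeros when $\eta=\eta_M$. The value of $\eta_M$ and the densities at the outer zeros are

$$\eta_M^2=\frac{9\delta(1-3\delta)}{2\kappa},\qquad \rho_\pm=\frac{\sqrt{1-3\delta}\pm\sqrt{1-9\delta}}{\sqrt{2\kappa\delta}},\qquad u_\pm=\frac{\rho_\pm}{1+\kappa\rho_\pm^2}.$$

Let $v_m$ be the middle zero. A *cluster* is a component of $\{v>v_m\}$, and its endpoints are *edges*. At $\eta_M$, the equation $\varepsilon^2v''+G=0$ has the front

$$\rho=\rho_-+Js(\nu x/\varepsilon),\qquad s(\zeta)=\frac1{1+e^{-\zeta}},\qquad J=\rho_+-\rho_-,\qquad \nu^2=1-9\delta=\tfrac12\kappa\delta J^2. \tag{2}$$

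Since $[u]=-\delta[\rho]/(1-\delta)$ across this front, we have $u_+<u_-$. A cluster contains more cells than its surroundings, but fewer in the upper layer, so it scatters less light. This is why an attractive taxis can keep clusters apart.

In a steady state the total flux vanishes, so $\eta'=u\Phi'$. Using $u=\Phi-\Phi''$ we obtain, for a constant $H$,

$$\eta=H+\tfrac12(\Phi^2-\Phi'^2),\qquad \Phi''=\Phi-\eta+\delta v,\qquad \varepsilon^2v''+G(\eta,v)=0. \tag{3}$$

At $\varepsilon=0$ this reduces on each branch to

$$\Phi''=\Phi-U_\pm(\eta),\qquad d\eta/d\Phi=U_\pm(\eta). \tag{4}$$

Choose $\Phi_*>\beta>0$ and put $H=\eta_M-(\Phi_*^2-\beta^2)/2$. We call $(\Phi_*,\beta)$ *admissible* if eq. (4) has the following three arcs, each starting at $\Phi=\Phi_*$, $\eta=\eta_M$.

(i) A cluster: a dense arc with initial slope $-\beta$ that returns to $\Phi_*$ after a length $l_+$.

(ii) A gap: a dilute arc with initial slope $+\beta$ that returns after a length $l_-$.

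(iii) A flank: a dilute arc with initial slope $-\beta$, on which $\Phi'<0$, that first reaches $\Phi'=-\Phi$ after a length $l_f$.

Each length is the quadrature $\int|d\Phi|/\sqrt{\Phi^2-2(\eta-H)}$ along its arc. The flank ends transversally, because $(\Phi'+\Phi)'=-u$ there. If $u_+<\Phi_*<u_-$ and $\beta$ is small, arcs (i) and (ii) exist, and

$$l_+\sim\frac{2\beta}{\Phi_*-u_+},\qquad l_-\sim\frac{2\beta}{u_--\Phi_*}.$$

The final data of a cluster are the initial data of a gap, and conversely. We can therefore join, in order, a reflected flank, a gap, $N$ cluster–gap pairs and a flank. We call the result the *sharp state*. Its cluster distance, half-length and population are

$$\lambda=l_++l_-,\qquad \ell_N=l_f+\tfrac12l_-+\tfrac12N\lambda,\qquad M_N=M_0+NM_1, \tag{5}$$

where $M_1=\int\rho\,dx$ over one pair. None of $\lambda$, $M_0$, $M_1$ depends on $N$.

**Theorem 1 (existence).** *(a) Fix an admissible pair and $N\ge1$. For all small $\varepsilon$, eq. (1) has an even, positive steady state with exactly $N$ clusters in a chamber of half-length $\ell_N+O(\varepsilon)$. Its edges, cluster distances and population are within $O(\varepsilon)$ of those of the sharp state.*

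*(b) Take the constants of [2]: $a=1$, $b=1000$, $c=300$, $\Lambda=1/16$, $D_u=2$, $D_l=1/25$, $L=1$. For every $N$ there is $\Delta_N>0$ such that, for all $\Delta<\Delta_N$, a state of this form exists in that chamber. Its clusters can be confined to any prescribed neighbourhood of the center, with $\Delta_N$ depending on the neighbourhood.*

These states convect. The horizontal flux is $\delta v'$ in the upper layer and $-\delta v'$ in the lower layer, and the downward transfer is $-\delta v''$. Cells therefore enter each cluster above, sink inside its edges, leave below and rise outside.

Lateral phototaxis is necessary for localized groups. If $c=0$, then $D_uP^u+D_lP^l$ is constant, and $P^l$ solves an autonomous equation $(P^l)''=f(P^l)$. The solution is symmetric about each extremum, so two or more clusters must be spread periodically over the whole chamber.

To state the stability result, choose $\Phi_0\in[4,4.8]$ and $\Phi_w\in[0.6,1]$, and put

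$$H_0=\frac{\Phi_0^2}{2(e^{\Phi_0-\Phi_w}-1)},\qquad u_0=H_0+\tfrac12\Phi_0^2. \tag{6}$$

For each $\delta$, fix $\kappa$ by $\eta_M=u_0$, and take $\Phi_*=\Phi_0$. The resulting range of $\eta_M$ includes the value $10.78$ given by the constants of [2].

**Theorem 2 (stability).** *There is $\delta_0>0$, independent of $N$, with the following property. Let $\delta<\delta_0$ and $N\geq1$. For all sufficiently small $\beta$ the pair $(\Phi_0,\beta)$ is admissible. For each such $\beta$ and all sufficiently small $\varepsilon$, the state of Theorem 1(a) is exponentially asymptotically stable under all small $H^{3/4}$ perturbations that preserve the population, symmetric or not. A stable $N$-cluster state persists on an open set of values of $(a,b,c,\Lambda,D_u,D_l,\Delta,L)$ and of the population.*

The localization is strong. As $\delta\to0$, the density is asymptotic to $2u_0/(3\delta)$ in the clusters and tends to $H_0<u_0/20$ at the walls.

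We first prove existence. Write $y=(\Phi,\Phi')$. At an end of an interval we impose either $v'=0$ (a closed end) or $v=v_m$ (an edge). If $\eta$ has a value $\eta_e$ near $\eta_M$ at an edge, the corresponding *layer* is the monotone half-line solution of $V''+G(\eta_e,V)=0$ from $v_m$ to $V_\pm(\eta_e)$. It converges exponentially, and $V'(0)\neq0$.

**Lemma 1.** *Let $y^0$ solve eq. (4) on one branch over $[0,l]$, with $\eta$ near $\eta_M$ at the edges. For small $\varepsilon$, eq. (3) has a solution with $y(0)=y^0(0)$ and the chosen end conditions. It satisfies $y=y^0+O(\varepsilon)$. The functions $v$, $\varepsilon v'$ and $\varepsilon^2v''$ differ by $O(\varepsilon)$ from those of the branch solution with layers attached. The solution is continuous in $(H,y^0(0),l)$, and the estimates are locally uniform.*

*Proof.* Cut off the layers away from their ends, and make an $O(\varepsilon)$ correction at closed ends. This approximation has residual $O(\varepsilon)$, in $L^1$ for the $y$-equation and in $L^\infty$ for the $v$-equation. It suffices to bound the inverse of the linearization from these spaces to $L^\infty$, uniformly in $\varepsilon$. The contraction principle then gives the solution and its continuity, and the equation gives the derivative estimates.

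If the bound fails, there are corrections $(Y,W)$ of supremum norm one, with homogeneous side conditions and residuals tending to zero. Along a subsequence, $Y$ converges uniformly. Stretching by $1/\varepsilon$ at interior points shows that $W\to V_\pm'(\eta)\,\eta_y\cdot Y$ pointwise. The limit of $Y$ thus solves the linearized reduced equation with zero initial value, and vanishes.

Now stretch about a maximum of $|W|$. We obtain a nonzero bounded solution of $W''+G_vW=0$, and there are two cases.

- $G_v$ is a negative constant, on the line or on a half-line with $W'(0)=0$. This is impossible.
- $G_v$ is evaluated on a layer, and $W(0)=0$. This is also impossible, because bounded solutions are multiples of $V'$. ∎

*Proof of Theorem 1.* The $N$ edges in the left half of the sharp state divide that half into $N+1$ intervals. Treat their lengths as unknowns. Start from the sharp value of $y$ at the wall and apply Lemma 1 successively, with closed ends at the wall and at the center.

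It remains to match $v'$ at the edges and to impose $\Phi'=0$ at the center. The one-sided slopes at an edge have the same sign. By the first integral of the layers, the dense-side value of $(\varepsilon v')^2/2$ minus the dilute-side value is

$$\mathcal W(\eta)+O(\varepsilon),\qquad \mathcal W(\eta)=\int_{V_-(\eta)}^{V_+(\eta)}G(\eta,v)\,dv .$$

Here $\mathcal W(\eta_M)=0$ and $\mathcal W'>0$. The $N+1$ conditions are thus a continuous $O(\varepsilon)$ perturbation of a smooth system that vanishes at the sharp lengths.

The Jacobian of that system is triangular. Its diagonal entries are $\mathcal W'u\Phi'\ne0$ at the edges and $\Phi''\neq0$ at the center. Brouwer's theorem gives a zero within $O(\varepsilon)$, and reflection gives a steady state. Positivity and the cluster count follow from Lemma 1. This proves (a).

Suppose that $\ell_N$ lies on opposite sides of a prescribed $\ell$ at the two ends of a compact path of admissible pairs. Add the path parameter as an unknown and the half-length as an equation. Multiply the previous equations by their inverse Jacobian. The Poincaré–Miranda theorem then gives half-length exactly $\ell$.

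For (b) we have $\delta=0.02$, $\ell=8$, $\eta_M\approx10.78$, $u_-\approx10.76$ and $u_+\approx3.91$. Below $\eta_M$ the dilute branch satisfies $U_-=\eta/(1+\delta\kappa\rho^2)\ge0.99\eta$. On the flank put $t=\Phi_*-\Phi$. Then $\eta(t)$ is independent of $\Phi_*$, it satisfies $0<\eta\le\eta_Me^{-0.99t}$, and

$$\Phi'^2=\beta^2+2t\,(f(t)-\Phi_*),\qquad f(t)=\frac t2+\frac{\eta_M-\eta(t)}{t}.$$

For $t\le2$ we have $f\ge0.43\eta_M$, and for $t\geq2$ we have $f\ge t/2+0.86\eta_M/t$. Hence $f>4.25$. Also $f\le t/2+\eta_M/t$. For small $\beta$, it follows that $\Phi_c:=\min_t(f+\beta^2/2t)$ lies in $(4.25,4.7)$, and every $\Phi_*\in[4,\Phi_c)$ is admissible.

At $\Phi_*=4$ we have $l_f\le\int_0^4\sqrt{2/t}\,dt<5.7$. As $\Phi_*\uparrow\Phi_c$, the function $\Phi'^2$ develops a double zero. There $\Phi=U_->0$, so $\eta>H$. The flank ends only when $\eta=H$, so it must pass this point, and $l_f\to\infty$.

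Take $\beta$ so small that $l_-+N\lambda<4$ and the clusters fit in the prescribed neighbourhood. Then $\ell_N$ crosses $8$. ∎

We turn to stability. The system is not self-adjoint, and even the stability of one edge requires proof. On the scale of an edge, the eigenvalue problem will reduce to

$$h''=\delta\hat\sigma\,(h+(1-\delta)w),\qquad w''+G_vw+G_\eta h=\hat\sigma w. \tag{7}$$

With constant coefficients on either branch, a mode $e^{ikx}$ requires

$$\delta\hat\sigma^2+\big[k^2+\delta(k^2-G_v)+\delta(1-\delta)G_\eta\big]\hat\sigma+k^2(k^2-G_v)=0. \tag{8}$$

For real $k$, this has no nonzero root with $\operatorname{Re}\hat\sigma\ge0$.

**Lemma 2 (an edge).** *For small $\delta$, eq. (7) along the front (2) has no nonzero bounded solution with $\operatorname{Re}\hat\sigma\ge0$, $\hat\sigma\ne0$.*

*Proof.* Use the variable $\zeta$, with $s'=s(1-s)$. Put $\mu=\hat\sigma/\nu^2$ and $W=\delta(1-\delta)w$. Then

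$$(L_0+\mu)W=gh,\qquad h''=\delta\mu h+\mu W,\qquad L_0=-\partial^2+1-6s'=A^*A, \tag{9}$$

where $A=\partial-(1-2s)$ has kernel spanned by $s'$. The coefficient is

$$g=\frac{2\rho\,(2\eta_M+(1-3\delta)\rho)}{J^2}=g_0+g_1s+g_2s^2,$$

with $0<g_0=O(\delta^2)$, $0<g_1=O(\delta)$ and $g_2=2(1-3\delta)$.

*The case $\delta=0$.* Here $g=2s^2$. Assume that $W\in L^2$, that $h$ grows at most polynomially, and that $h'(-\infty)=0$.

At $+\infty$ the limiting system has no imaginary spatial exponents, so the solution decays exponentially. At $-\infty$, since $\operatorname{Re}\sqrt{1+\mu}>1$, the functions $W$, $W'$ and $h'$ are $O(e^{(1+\alpha)\zeta})$ for some $\alpha>0$. These bounds remove all boundary terms below.

Put $Z=AW/s$. Using $AA^*=-\partial^2+1-2s'$, eq. (9) gives

$$\mu Z-Z''-2(1-s)Z'+sZ=2s(h+h'),\qquad h''=2s^2h+sZ'+s(2-3s)Z. \tag{10}$$

The first equation implies

$$-\operatorname{Re}\mu\,\|Z\|^2=\int|Z'|^2+s^2|Z|^2-2s\operatorname{Re}\bar Z(h+h'). \tag{11}$$

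The second has real coefficients, so we may estimate the right side of (11) for real and imaginary parts separately. Define

$$X=h-(2s-\tfrac32)Z,\qquad Q=h'-2s'Z,\qquad E=(1-s)Q/s .$$

The second equation in (10) gives $X'=Q+(\tfrac32-2s)Z'$ and $Q'=2s^2X-s(1-2s)Z'$. Substitution yields the identity

$$\begin{aligned}&Z'^2+s^2Z^2-2sZ(h+h')+\big[Z(Q+2sX)-s'Z^2+2XQ-E^2\big]'\\&\quad=2(1-s)s'Z^2+\big(2sX+sZ'-(1-s)E\big)^2\\&\qquad+(1-s^2)Z'^2+2(1+s^2)Z'E+\Big(1+2s-s^2+\frac{2s^2}{(1-s)^2}\Big)E^2 .\end{aligned}$$

The last line is a positive quadratic form, since its determinant is $2s(1-2s+2s^2+s^3)/(1-s)>0$. Hence (11) forces $Z=0$. Then $W$ is a multiple of $s'$. Since $h''=\mu W$ and $h'(\pm\infty)=0$, we get $W=0$ and then $h=0$.

*Small $\delta$.* Suppose that nonzero bounded solutions exist along a sequence $\delta\to0$. They decay exponentially by (8). Put $Y=\mu W=h''-\delta\mu h$.

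Testing the first equation in (9) with $\bar Y$ gives $\|Y\|^2\le\operatorname{Re}\int gh\bar Y$. Integration by parts then gives

$$\|h''\|^2+\|\delta\mu h\|^2+\int g|h'|^2\le\|Y\|^2+\int g|h'|^2\le\tfrac12\int g''|h|^2\le C\int s'|h|^2. \tag{12}$$

Normalize $\int s'|h|^2=1$. Then $|h|\le C(1+|\zeta|)^{3/2}$. Along a subsequence, $h\to h_\infty\ne0$ in $C^1_{\rm loc}$, $Y\rightharpoonup Y_\infty$ in $L^2$, and $\delta\mu\to\omega$. Moreover $h_\infty''\in L^2$ and $h_\infty'\in L^2(0,\infty)$.

We claim that $h_\infty'(-\infty)=0$ if $\omega=0$. Let $k=\sqrt{\delta\mu}$, so that $\operatorname{Re}k\ge|k|/\sqrt2$. Let $\chi$ be a smooth step that falls from one to zero on $[-B-1,-B]$. Testing $(L_0+\mu)Y=\mu gh$ with $\chi e^{k\zeta}$ gives

$$(1+\mu-\delta\mu)\int\chi e^{k\zeta}Y=\mu\int\chi e^{k\zeta}gh+\int(6s'\chi+\chi''+2k\chi')e^{k\zeta}Y .$$

Divide by $1+\mu-\delta\mu$. By (12), $|h|\le C(1+|\zeta/g_0|^{1/2})$. The contribution of $g_0$ is therefore at most

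$$C\min(1,|\mu|)\,\delta\,|\delta\mu|^{-3/4}\le C\delta^{1/4}.$$

The other terms on the right vanish as $\delta\to0$ and then $B\to\infty$. On the left,

$$\int\chi e^{k\zeta}Y=-\int\chi'e^{k\zeta}(h'-kh)\to-\int\chi'h_\infty' .$$

Since $h_\infty''\in L^2$, the claim follows.

Three cases remain.

- If $\mu$ has a finite nonzero limit, the case $\delta=0$ gives $h_\infty=0$.
- If $\mu\to0$, then $L_0Y_\infty=0$, so $h_\infty'$ is a multiple of $s$. It lies in $L^2(0,\infty)$ and hence vanishes. The identity $\int s'Y=\int s'gh$ then gives $h_\infty=0$.
- If $|\mu|\to\infty$, then $h_\infty''=(\omega+2s^2)h_\infty$ with $\operatorname{Re}\omega\ge0$. The solution decays at $+\infty$. At $-\infty$ it decays if $\omega\neq0$, by (12). If $\omega=0$, it is bounded there and its slope tends to zero. Testing with $\bar h_\infty$ gives $h_\infty=0$.

Each case is a contradiction. ∎

Next we examine the dilute region around the clusters. As $\delta\to0$ with $\eta_M=u_0$, the values of $u$ and $\rho$ on the dilute branch tend to $\eta$ in $C^1$, and $u_+\to u_0/3$. For $\delta=\beta=0$, the flank on $x\ge0$ satisfies

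$$u=u_0e^{\Phi-\Phi_0},\qquad p:=-\Phi',\qquad p^2=\Phi^2-2(u-H_0).$$

We shall use the inequality

$$(u-H_0)(2+\Phi_0-\Phi)\le\Phi^2\qquad(\Phi_w\le\Phi\le\Phi_0). \tag{13}$$

Equality holds at $\Phi_0$, and $u-H_0=H_0(e^{\Phi-\Phi_w}-1)$. Taking the logarithmic derivative of the ratio of the two sides, it suffices to show that

$$\frac1{1-e^{\Phi_w-\Phi}}\ge\frac2\Phi+\frac1{2+\Phi_0-\Phi}.$$

This is clear for $\Phi\ge4$. For $\Phi<4$, it follows from $e^{\Phi_w}\ge e^\Phi(3-\Phi)(4-\Phi)/(12-\Phi)$. The right side of this last inequality is nonpositive on $[3,4]$. On $[0,3]$ it is at most $\frac13(3-\Phi)e^{5\Phi/6}\le0.4e^{3/2}<e^{0.6}$. This proves (13).

By (13), $p>0$ until the flank ends at $\Phi=\Phi_w$. Also $H_0\le8/(e^3-1)<0.42$, so $u_0/3<\Phi_0<u_0$. Admissibility for small $\delta$ and $\beta$ follows by continuous dependence.

**Lemma 3 (the dilute region).** *For this flank, extended evenly to $[-\ell,\ell]$, the form*

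$$\mathcal F(y)=\int\frac{|y|^2}u-\operatorname{Re}\int\bar y\,\big(Ky-(Ky)(0)\big)$$

*is coercive on $L^2$.*

*Proof.* The nonlocal part is compact, so strict positivity suffices. We may take $y$ real and either odd or even.

Work on $(0,\ell)$. Let $K_D$ have the positive kernel $\frac12(e^{-|x-x'|}-e^{-x-x'})$, and put $\mathcal Ly=y/u-K_Dy$. Then

$$\tfrac12\mathcal F=\langle y,\mathcal Ly\rangle\quad(y\text{ odd}),\qquad \tfrac12\mathcal F=\langle y,\mathcal Ly\rangle+\langle e^{-x},y\rangle\langle1-e^{-x},y\rangle\quad(y\text{ even}).$$

We have $p'=u-\Phi$, $-p''+p=up$, $p(0)=0$ and $(p'+p)(\ell)=H_0$. Hence $\mathcal L(up)=H_0e^{-\ell}\sinh x>0$. Pairing this with the positive principal eigenfunction of $uK_D$ shows that its eigenvalue is below one. Thus $\mathcal L$ is positive definite, which settles the odd case.

For the even case put

$$\theta=\frac{\Phi_0-H_0}{u_0-\Phi_0},\qquad f=1-(1+\theta)e^{-x}.$$

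The bounds $H_0<0.42$ and $4\le\Phi_0\le4.8$ give $0.6\le\theta\le1$. The product in $\mathcal F/2$ is at least $-\langle f,y\rangle^2/4\theta$. By the Cauchy–Schwarz inequality, it suffices to prove that $\langle f,\mathcal L^{-1}f\rangle<4\theta$.

Let $y=\mathcal L^{-1}f$ and $\varphi=K_Dy-(1+\theta)e^{-x}$. Then

$$-\varphi''+\varphi=y=u(1+\varphi),\qquad\varphi(0)=-(1+\theta),\qquad(\varphi'+\varphi)(\ell)=0.$$

It follows that $(p\varphi'-p'\varphi)'=u'$. By the choice of $\theta$, we get $p\varphi'-p'\varphi=u-H_0$. At $x=\ell$ this gives $\varphi(\ell)=0$. Integration by parts now yields

$$\langle f,y\rangle-4\theta=\int_0^\ell\varphi-\theta\varphi'(0)+(1-\theta)^2. \tag{14}$$

Consider $\Theta=[(\Phi-H_0)\varphi+\theta\Phi^2/2]/p$. Its numerator vanishes at $x=0$, and

$$\Theta(0)=\theta\varphi'(0),\qquad\Theta(\ell)=\tfrac12\theta\Phi_w,$$

$$p^2(\Theta'+\varphi)=(\Phi-H_0)(u-H_0)-\theta\Phi\big[p^2+\tfrac12\Phi(u-\Phi)\big].$$

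The right side is nonpositive. Indeed, $\theta\Phi\ge(\Phi-H_0)\Phi_0/(u_0-\Phi_0)>0$, and

$$\begin{aligned}&p^2+\tfrac12\Phi(u-\Phi)-\frac{(u-H_0)(u_0-\Phi_0)}{\Phi_0}\\&\quad=\tfrac12\big[\Phi^2-(u-H_0)(2+\Phi_0-\Phi)\big]+H_0\Big[\frac\Phi2-\frac{u-H_0}{\Phi_0}\Big]\ge0\end{aligned}$$

by (13). Therefore (14) is at most $(1-\theta)^2-\theta\Phi_w/2\le0.16-0.18<0$. ∎

*Proof of Theorem 2.* Let $(n,w,\varphi)e^{\sigma t}$ be a perturbation of $(\eta,v,\Phi)$. Put

$$\hat\sigma=\varepsilon^2\sigma/\delta,\qquad r=n+(1-\delta)w,\qquad h=n-\Phi\varphi+\Phi'\varphi',\qquad L_\varepsilon=-\varepsilon^2\partial^2-G_v .$$

The linearization of eq. (1) is

$$h''=\sigma r,\qquad(L_\varepsilon+\hat\sigma)w=G_\eta n,\qquad\varphi=K(n-\delta w), \tag{15}$$

with $h'=w'=0$ at the walls and $\int r=0$. We exclude $\operatorname{Re}\sigma\ge0$ in two steps, passing to subsequences without comment.

*Step 1: $\varepsilon\to0$.* Fix $\delta$, $N$ and $\beta$, and suppose that such eigenvalues exist along a sequence $\varepsilon\to0$. Testing the linearized equations for $u$ and $v$ with the eigenfunction gives $|\sigma|\le C\varepsilon^{-2}$. Thus $\hat\sigma$ converges.

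Suppose first that its limit is nonzero. Normalize $\|n\|_\infty+\|w\|_\infty=1$. By (15), the weak limits satisfy $n+(1-\delta)w=0$ and $(\hat\sigma-G_v)w=G_\eta n$. They vanish, because $G_v<0<G_\eta$ on the branches.

Hence $\varphi\to0$ in $C^1$, and $h-n\to0$ uniformly. Stretching by $1/\varepsilon$ about a maximum of $|h|+|w|$ gives a nonzero bounded solution of (7), after even reflection if a wall is present. This contradicts (8) or Lemma 2. So $\hat\sigma\to0$.

Let $x_1<\dots<x_{2N}$ be the edges, and let $[\,\cdot\,]_j$ denote the sharp jump at $x_j$, right minus left. Take fixed disjoint cutoffs $\chi_j$, equal to one near $x_j$ and supported away from the walls. Define

$$\xi_j=-\frac{w(x_j)}{v'(x_j)},\qquad\tilde w=w+\sum\xi_j\chi_jv',\qquad\tilde n=n+\sum\xi_j\chi_j\eta' .$$

Renormalize so that $\|n\|_\infty+\|\tilde w\|_\infty+|\xi|+|\hat\sigma\xi|/\varepsilon=1$. Then $\|w\|_{L^1}$, $\|\varphi\|_{C^1}$ and $\|h\|_\infty$ are bounded.

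Put $d=(1+|\sigma|)^{-1/2}$, so that $d\gg\varepsilon$. If $|\sigma|\to\infty$, test $h''=\sigma r$ with a bump of width $d$ at $x_j$. This gives $|\xi_j|\le Cd$, a bound that is trivial for bounded $\sigma$. Consequently $|\hat\sigma\xi|/\varepsilon\to0$. Also $\int|h''|\le C/d$ on intervals of length $d$, so $\|h'\|_\infty\le C/d$.

Near $x_j$, the function $\tilde\varphi=\varphi+\xi_j\Phi'$ satisfies

$$\tilde n=h+\Phi\tilde\varphi-\Phi'\tilde\varphi',\qquad\tilde\varphi''=\tilde\varphi-\tilde n+\delta\tilde w .$$

Away from the edges, $v'$ and $\varphi''$ are bounded. Thus $\tilde n$ has Lipschitz constant $C/d=o(1/\varepsilon)$ throughout the chamber.

Differentiating the steady equation gives $L_\varepsilon v'=G_\eta\eta'$. The cutoff errors are $O(\varepsilon)$ by Lemma 1, so

$$L_\varepsilon\tilde w=G_\eta\tilde n+o(1)\quad\text{uniformly},\qquad\tilde w(x_j)=0.$$

Stretch this equation at $x_j$ and test it with the derivative of the front. Since $G_\eta>0$, we find $\tilde n(x_j)\to0$. The stretched limit of $\tilde w$ is then a multiple of that derivative and vanishes at zero, so it vanishes identically.

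At distances much greater than $\varepsilon$ from the edges, stretching gives $\tilde w+G_\eta\tilde n/G_v\to0$. Therefore $\|\tilde w\|_\infty\le C\|\tilde n\|_\infty+o(1)$, and $\|\tilde n\|_\infty+|\xi|$ stays away from zero.

Suppose that $|\sigma|\to\infty$. Then $\xi\to0$ and $r=Rn+o(1)$ in $L^1$. Since $r=h''/\sigma\to0$ in distributions, $n$ and $w$ tend weakly to zero. So again $\varphi\to0$ in $C^1$ and $h-n\to0$.

Stretch by $1/d$ about a maximum of $|h|$. We obtain a nonzero bounded solution of $h''=e^{i\vartheta}Rh$, with $|\vartheta|\le\pi/2$ and constant $R>0$. It is defined on the line, or on a half-line with a Dirichlet or Neumann condition. No such solution exists.

Hence $\sigma$ is bounded, and $\tilde n$ converges uniformly. On the sharp state, put $z=n/u$, $m=uR$ and $q=u\,dU_\pm/d\eta$. Then $h'=u(z-\varphi)'$. The limit $(z,\xi)$ is nonzero and solves

$$u(z-\varphi)'=-\sigma T,\qquad z(x_j\pm)=-\xi_j\Phi'(x_j),\qquad T(-\ell)=0, \tag{16}$$

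where

$$T(x)=\int_x^\ell mz-\sum_{x_j>x}[\rho]_j\xi_j,\qquad\varphi=K(qz)-\tfrac12\sum_j[u]_j\xi_je^{-|x-x_j|}.$$

*Step 2: $\beta\to0$.* We show that (16) has no nonzero solution with $\operatorname{Re}\sigma\ge0$ for small $\beta$. Suppose otherwise along a sequence $\beta\to0$, and normalize $\|z\|_{L^2}+|\xi|=1$. Then $\varphi'$ is bounded and $z(x_j)=O(\beta)$. Between edges, $\sigma mz=(u(z-\varphi)')'$.

On each of the two outer intervals, let $\tilde z$ be $z$ minus its edge value. On an inner interval $I_k=(x_k,x_{k+1})$, let $\tilde z$ be $z$ minus its linear interpolant. Testing with the conjugate of $\tilde z$ gives

$$\|\tilde z'\|^2+|\sigma|\,\|\tilde z\|^2\le\begin{cases}C(1+|\sigma|\beta^2)&\text{on an outer interval},\\ C(\beta+|\sigma|\beta^3)&\text{on }I_k.\end{cases} \tag{17}$$

By Poincaré's inequality, $\|z\|_{L^2(I_k)}^2=O(\beta^3)$. So $T$ tends to a constant $T_k$ on $I_k$.

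Put $u_k=u_+$ for odd $k$ and $u_k=u_-$ for even $k$, and let $c_k=\Phi_0-u_k$. Then $-\Phi'(x_k)=\Phi'(x_{k+1})\sim c_k|I_k|/2$. Averaging (16) over $I_k$ gives

$$\sigma\,\langle T/u\rangle_{I_k}=\langle\varphi'\rangle_{I_k}+\tfrac12c_k(\xi_k+\xi_{k+1})+o(1). \tag{18}$$

If $|\sigma|\to\infty$, then (17) gives $z\to0$ in $L^2$, and (18) gives $T_k=0$. The jumps $[\rho]_j\xi_j$ of $T$ then tend to zero, contrary to the normalization. So $\sigma$ converges.

By (17), the outer parts of $z$ converge uniformly. Their limit lives on the two flanks with $\beta=0$ and has $z(0)=0$. Put $y=mz$ and $\delta'=\delta/(1-\delta)$. Since $[u]_j=-\delta'[\rho]_j$ and $T(-\ell)=0$, the limit satisfies

$$\varphi=K(qy/m)+\tfrac12\delta'e^{-|x|}\int y .$$

Multiply (16) by $\bar T/u$ and integrate over each flank. This gives

$$-\operatorname{Re}\sigma\int\frac{|T|^2}u=\operatorname{Re}\int\bar y\,\Big(\frac ym-\varphi+\varphi(0)\Big).$$

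As $\delta\to0$, both $m$ and $q$ tend uniformly to the profile $u$ of Lemma 3, after rescaling the intervals to a common length. The form on the right therefore tends in norm to $\mathcal F$. Choose $\delta_0$ so that this form is coercive and Lemma 2 holds for $\delta<\delta_0$. This choice does not involve $N$. We conclude that $y=0$.

Only the edge displacements remain. With $T_0=T_{2N}=0$, we now have

$$\xi_j=\frac{T_j-T_{j-1}}{[\rho]_j},\qquad[\rho]_j=(-1)^{j+1}J,\qquad\langle\varphi'\rangle_{I_k}\to\sum_{j\le k}[u]_j\xi_j=-\delta'T_k .$$

The $c_k$ alternate in sign, and $|c_k|+|c_{k+1}|=\delta'J$. Put $\tau_k=|c_{k+1}/c_k|$, so that $\tau_k\tau_{k+1}=1$. Equation (18) becomes

$$\frac{J\sigma}{u_k|c_k|}\,T_k=-\tau_kT_k-\tfrac12(T_{k-1}+T_{k+1}),\qquad1\le k\le2N-1 .$$

Multiplying by $\bar T_k$ and summing yields

$$J\operatorname{Re}\sigma\sum_{k=1}^{2N-1}\frac{|T_k|^2}{u_k|c_k|}=-\frac12\sum_{k=0}^{2N-1}\big|\sqrt{\tau_k}\,T_k+\sqrt{\tau_{k+1}}\,T_{k+1}\big|^2 .$$

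Every term on the right must vanish. Starting from $T_0=0$, all $T_k$ vanish, and so $\xi=0$. This contradicts the normalization.

Thus (15) has no eigenvalue with $\operatorname{Re}\sigma\ge0$. In weak form, eq. (1) is a semilinear parabolic equation whose nonlinearity is smooth from $H^{3/4}$ to $(H^1)^*$. Its linearization is sectorial and has compact resolvent.

For such an equation, an equilibrium whose linearized spectrum lies in $\operatorname{Re}\sigma<0$ is exponentially asymptotically stable [16, Theorem 5.1.1]. We apply this on the affine space of fixed population. The implicit function theorem and the continuity of the spectrum give the open set of parameters. ∎

The theorems have definite limits. The thresholds are not explicit, and those for $\beta$ and $\varepsilon$ depend on $N$. Existence covers groups of any width, but stability is proved only for small $D_l/D_u$ and for groups narrow compared with $\Lambda$. We do not claim stability at the exact parameter values simulated in [2]. Equation (5) agrees with the observation that a larger population adds clusters at a fixed distance. That distance still depends on the free parameters $(\Phi_*,\beta)$, however, and its observed growth with depth is not derived here.

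In conclusion, the two-layer model has localized convecting steady states with every number of clusters, and each number is realized stably on an open set of parameters. Attraction among the upper-layer cells holds the group together. Depletion of that layer inside each cluster makes the same attraction act as a repulsion between clusters, which prevents coarsening.
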